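\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\'et}}
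\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}

\title[Isogenies between K3 surfaces in every characteristic]{Frobenius, Twisted Derived Equivalences, and Isogenies between K3 Surfaces in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isogenies between K3 surfaces over an algebraically closed field of characteristic $p>0$. Every lattice in the rational \'etale and crystalline cohomology of a K3 surface $X$ which satisfies the obvious necessary conditions comes from a unique K3 surface isogenous to $X$. Every isogeny is a power of Frobenius composed with isogenies induced by twisted derived equivalences. There is no restriction on $p$, on the ground field, or on $X$. This removes all the hypotheses from the existence and Torelli theorems of Bragg and Yang. As an application we count the derived isogeny classes inside an isogeny class over $\bar\F_p$.
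\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bragg and Yang \cite{BY} developed a theory of isogenies for K3 surfaces in positive characteristic, based on twisted derived equivalences. They found that these equivalences do not account for all isogenies. We show that Frobenius accounts for the rest.

Fix an algebraically closed field $k$ of characteristic $p>0$, and put $W=W(k)$. For a K3 surface $X$ over $k$, let $H_\ell(X)=H^2_\et(X,\Z_\ell)$ for $\ell\ne p$, let $H_p(X)=H^2_\cris(X/W)$, and let $H(X)=\prod_qH_q(X)$, the product being over all primes. Write $T(X)$ for the orthogonal complement of $\NS(X)$ in $H(X)_\Q$.

\begin{definition}[cf.\ \cite{Y1,BY}]
An \emph{isogeny} is an isometry $f:H(X')_\Q\to H(X)_\Q$ induced by an algebraic cycle with rational coefficients. It is \emph{primitive derived} if on $T(X')$ it agrees with the action of the twisted Mukai vector of the kernel of an equivalence $D^b(X',\alpha')\to D^b(X,\alpha)$, for some Brauer classes $\alpha',\alpha$. It is \emph{derived} if it is a composition of primitive derived isogenies.
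\end{definition}

Thus we identify the isogenies which are called equivalent in \cite{BY}. We make no assertion about equality of cycles in Chow groups.

\begin{definition}
A subgroup $H=\prod_qH_q$ of $H(X)_\Q$ is an \emph{admissible lattice} if each $H_q$ is an even unimodular lattice in $H_q(X)_\Q$, if $H_q=H_q(X)$ for almost all $q$, and if the crystalline Frobenius makes $H_p$ a K3 crystal in the sense of Ogus \cite[Def.~3.1]{O1}.
\end{definition}

These are exactly the images of the embeddings considered in \cite[Thm~1.2]{BY}. The image of $H(X')$ under any isogeny is admissible.

The relative Frobenius $F:X\to X^{(p)}$ has degree $p^2$, so $p^{-1}F^*$ is an isogeny. By composing and inverting we get isogenies $\Fr^n:H(X^{(p^n)})_\Q\to H(X)_\Q$ for all $n\in\Z$. Our existence theorem is the following.

\begin{theorem}\label{thm:existence}
Let $X$ be a K3 surface over $k$ and let $H\subset H(X)_\Q$ be an admissible lattice.
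\begin{enumerate}
\item[(a)] There are a K3 surface $X'$ and an isogeny $f$ with $f(H(X'))=H$. One can take $f=\Fr^n\circ g$, where $n\in\Z$ and $g$ is derived.
\item[(b)] One can take $f$ to be derived if and only if $H_p$ and $H_p(X)$ have the same slope $<1$ part.
\end{enumerate}
\end{theorem}

Part (b) is the main theorem of \cite{BY} when $p\ge5$. Part (a) is the unrestricted analogue of the complex existence theorem, a statement proposed by Yang \cite[\S6]{Y1}, who proved it for supersingular surfaces in odd characteristic. In finite height it was proved in \cite[Thm~1.4]{BY} when $k=\bar\F_p$, $p\ge5$, and $\NS(X)$ has rank at least $12$, contains a hyperbolic plane, or contains an ample class of degree less than $p-4$. That proof passes through a good reduction criterion. The work of D'Addezio and van Hoften \cite{DvH} on Hecke orbits extends the criterion to polarizations of degree prime to $p$, but the rest of that argument still requires $k=\bar\F_p$ and $p\geq5$. We use no good reduction criterion.

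We turn to uniqueness. An isogeny is \emph{integral} if it maps $H(X')$ onto $H(X)$, and \emph{polarizable} if it maps some ample class to an ample class.

\begin{theorem}\label{thm:torelli}
An isogeny between K3 surfaces over $k$ is induced by an isomorphism if and only if it is integral and polarizable.
\end{theorem}

Bragg and Yang \cite[Thm~1.5]{BY} proved this for $p\ge5$ and for isogenies which are already known to be derived. For supersingular surfaces it is Ogus' crystalline Torelli theorem \cite{O2} (see \cite{BL} for $p=3$, and \cite{RS} for $p=2$), which we do not use. Combining our two theorems gives the structure of an arbitrary isogeny.

\begin{theorem}\label{thm:factor}
Every isogeny $f:H(X')_\Q\to H(X)_\Q$ has the form $\Fr^n\circ g$ with $g$ derived. If $X$ has finite height, then $n$ is determined by $f$, and $f$ is derived if and only if $n=0$. If $X$ is supersingular, then $f$ is derived. In all cases the lattice $f(H(X'))$ determines $X'$ up to isomorphism, and it determines $f$ up to isomorphisms, sign, and reflections in $(-2)$-curves.
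\end{theorem}

This is the counterpart of the theorem of Huybrechts \cite{Hu} that every isogeny over $\C$ is derived.

\subsection{Application to derived isogeny classes}
Yang \cite[\S1]{Y1} asked whether Huybrechts' theorem holds over $\bar\F_p$. For individual isogenies it fails, by \cite{BY}. One can still ask whether isogenous surfaces are always joined by \emph{some} derived isogeny. We compute the obstruction.

\begin{theorem}\label{thm:count}
Let $X$ be a K3 surface of finite height $h$ over $\bar\F_p$. Choose a model over a finite field, and let $\lambda\in\bar\Q_p$ be an eigenvalue of its Frobenius on the slope $<1$ part of $H_p(X)$. Let $r$ be the residue degree of $\Q_p(\lambda^N)/\Q_p$ for $N$ sufficiently divisible. Then the K3 surfaces isogenous to $X$ form exactly $r$ derived isogeny classes, represented by $X,X^{(p)},\dots,X^{(p^{r-1})}$. The integer $r$ divides $h$.
\end{theorem}

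So the answer is positive for ordinary surfaces over $\bar\F_p$. It is negative in general, as we show in Example~\ref{ex}.

\subsection{Ideas of proof}
(1) As in \cite{Hu,BY}, we construct isogenies by repeatedly taking moduli spaces of twisted sheaves. We replace the reflections and strong approximation of \cite{BY} by Kneser neighbors, which are local. Valloni \cite{Va} used neighbors to study isogenies in characteristic $0$. In the supersingular case our steps may change the Artin invariant, as in the work of Bragg and Lieblich \cite{BL}. The slope $<1$ lattices form a single chain, along which Frobenius moves one step. That Frobenius over a finite field gives an isogeny was already noted in \cite[\S3]{Y2}.

(2) Theorem~\ref{thm:torelli} reduces to $k=\bar\F_p$, where we lift the isogeny to characteristic $0$. The difficulty is that an arbitrary cycle comes with no deformation theory. In finite height we take a CM lifting of $X$ given by Ito, Ito and Koshikawa \cite{IIK}, and construct a lifting of $X'$ with the same Breuil--Kisin module. This is a prismatic version, valid for all $p$, of the deformation arguments of Nygaard--Ogus \cite{NO} and Langer--Zink \cite{LZ}. The Kuga--Satake construction, used as in \cite{Y1,BY}, shows that the second lifting also has CM. The Hasse norm theorem then gives a Hodge isometry between the two. Kisin \cite{Ki2} uses a Hasse principle in a similar way for abelian varieties with tensors.

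\subsection{Plan of paper}
In \S\ref{sec:lattices} we connect admissible lattices by chains of neighbors. In \S\ref{sec:chern} we prove an integrality property of twisted Chern characters, and in \S\ref{sec:existence} we prove Theorem~\ref{thm:existence}. Integral isogenies are lifted in \S\ref{sec:lifting}. Theorems~\ref{thm:torelli} and~\ref{thm:factor} are proved in \S\ref{sec:unique}, and Theorem~\ref{thm:count} in \S\ref{sec:twists}. The appendix contains the integral $p$-adic Hodge theory, and is independent of the other sections.

\subsection{Notation}
\begin{itemize}
\item We put $K=W[1/p]$. The letter $q$ denotes any prime, and $\ell$ a prime other than $p$. We put $R_\ell=\Z_\ell$ and $R_p=W$, and write $H^i_q(Y)$ for \'etale or crystalline cohomology with coefficients in $R_q$. Tate twists are suppressed.
\item We put $Q(x)=\la x,x\ra/2$. Each $H_q(X)$ is even and unimodular. For $q\neq p$ this follows by lifting \cite{De}; for $q=p=2$ see the appendix.
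\item The crystalline Frobenius is $\Phi$, and $\varphi=p^{-1}\Phi$.
\item For $w\in H^2(Y,\mu_n)$ (flat cohomology), $\bar w$ is its image in cohomology with coefficients in $R_q/n$. For $q=p$ the map is $d\log$, normalized to be compatible with $c_1$. On a K3 surface the map $H^2(X,\mu_q)\to H_q(X)/q$ is injective \cite[\S2]{BY}, and it is bijective if $q\ne p$. In particular $\NS(X)=\NS(X)_\Q\cap H(X)$.
\item We use the Tate conjecture for K3 surfaces (see \cite{MP,KM,IIK}) without comment.
\end{itemize}

\section{Neighbors of K3 crystals}\label{sec:lattices}

\subsection{Kneser neighbors}
Fix a prime $q$ and put $R=R_q$. In this subsection a \emph{lattice} is an even unimodular $R$-lattice in a fixed quadratic space over $R[1/q]$. Two lattices $L,L'$ are \emph{neighbors} if $(L+L')/L$ has length one. By duality this relation is symmetric. The \emph{line} of $L'$ is then $(qL'+qL)/qL\subset L/qL$. For a module $L$ which pairs integrally with a vector $b$, put
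\[ L_b=\{x\in L:\la x,b\ra\in qR\}. \]
The following facts are classical.

\begin{lemma}\label{lem:kneser}
Let $L$ be a lattice.
\begin{enumerate}
\item[(a)] The neighbors of $L$ are the modules $L(b)=L_b+R\,b/q$, where $b\in L\smallsetminus qL$ and $Q(b)\in q^2R$.
\item[(b)] A neighbor of $L$ is determined by its line.
\item[(c)] Two distinct neighbors of $L$ are not neighbors of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $Q$ is integral on $L(b)$, and $L_b$ has colength one in both $L$ and $L(b)$. So $L(b)$ is a neighbor. Conversely, let $L'$ be a neighbor and take $b/q\in L'\smallsetminus L$. Then $L\cap L'=(L+L')^\vee=L_b$, so $L'=L(b)$.

For (b), suppose that $Q(b)$ and $Q(b+qy)$ both lie in $q^2R$, with $y\in L$. Then $y\in L_b$, and hence $L(b+qy)=L(b)$. For (c), if $b,b'$ are independent modulo $q$, then $L(b)\cap L(b')\subset L$. This intersection therefore equals $L_b\cap L_{b'}$, which has colength two in $L(b)$.
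\end{proof}

\subsection{The Newton--Hodge decomposition}
Let $V=H_p(X)_\Q$. Ogus' axioms say that an even unimodular lattice $H\subset V$ is a K3 crystal exactly when $\varphi H$ is a neighbor of $H$. All K3 crystals below are even.

If $X$ has finite height, such an $H$ decomposes by slopes as $H_{<1}\oplus H_1\oplus H_{>1}$ \cite{Ka}. Here $H_1=H^{\varphi=1}\otimes W$. The outer summands are isotropic, dual to each other, and orthogonal to $H_1$. The module $H_{<1}$ has colength one in $\varphi H_{<1}$. If $X$ is supersingular, then $H_{<1}=0$ and $V=V^{\varphi=1}\otimes K$.

\begin{lemma}\label{lem:nu}
Suppose that $X$ has finite height, and let $H,H'\subset V$ be K3 crystals. Then $H'_{<1}=\varphi^nH_{<1}$ for a unique $n\in\Z$.
\end{lemma}

\begin{proof}
The operator $\varphi^{-1}$ preserves both slope $<1$ parts and is topologically nilpotent on them. Let $n$ be minimal with $H'_{<1}\subset\varphi^nH_{<1}$. Then $H'_{<1}+\varphi^{n-1}H_{<1}=\varphi^nH_{<1}$, because $\varphi^{n-1}H_{<1}$ has colength one. Applying $\varphi^{-1}$ repeatedly gives $H'_{<1}+\varphi^{n-j}H_{<1}=\varphi^nH_{<1}$ for all $j\geq 1$. Take $j$ large.
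\end{proof}

For an admissible lattice $H$ we define $\nu(H)$ by $(H_p)_{<1}=\varphi^{\nu(H)}H_p(X)_{<1}$, and for an isogeny $f$ we put $\nu(f)=\nu(f(H(X')))$. We set $\nu=0$ in the supersingular case. Isogenies commute with $\varphi$, so $\nu$ is additive under composition. The relative Frobenius is a universal homeomorphism, and on crystalline cohomology it induces the linearization of $\Phi$. Therefore
\begin{equation}\label{eq:frob}
\Fr^n\bigl(H(X^{(p^n)})\bigr)=\varphi^nH_p(X)\times\prod_{\ell\ne p}H_\ell(X).
\end{equation}
In particular $\nu(\Fr^n)=n$ in finite height.

\subsection{Logarithmic neighbors}
For K3 crystals $H,H'\subset V$, we write $H\rightsquigarrow H'$ if $H'$ is a neighbor of $H$ whose line is spanned by the reduction of some $x\in H$ with $\varphi(x)-x\in pH$. The reason for this condition is the next lemma (cf.\ \cite[\S1]{O1} and \cite[Lem.~3.4.11]{BL}). We include the proof to show that it holds for all $p$.

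\begin{lemma}\label{lem:log}
If $x\in H_p(X)$ and $\varphi(x)-x\in pH_p(X)$, then the reduction of $x$ is $\bar w$ for some $w\in H^2(X,\mu_p)$.
\end{lemma}

\begin{proof}
Both spectral sequences of de Rham cohomology degenerate, and $H^1_\dR(X)=0$. The Mayer--Vietoris sequence for $\Omega^{\ge1}$ and $\tau_{\le1}\Omega^\bullet$ therefore identifies $H^1(X,Z\Omega^1)$ with the intersection $\Fil^1\cap\Fil^1_{\rm conj}$ in $H^2_\dR(X)$.

By Mazur's theorem \cite[Thm~8.26]{BO1}, since $x$ and $\varphi(x)$ are integral, the reduction of $x$ lies in $\Fil^1$ and that of $\varphi(x)$ lies in $\Fil^1_{\rm conj}$. Moreover their images in the graded pieces correspond under the Cartier isomorphism. The two reductions are equal, so they give an element of the kernel of $1-C:H^1(X,Z\Omega^1)\to H^1(X,\Omega^1)$. The exact sequence of \'etale sheaves
\[ 0\to\cO^\times/\cO^{\times p}\xrightarrow{d\log}Z\Omega^1\xrightarrow{1-C}\Omega^1\to0 \]
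shows that this kernel is the image of $H^1(X,\cO^\times/\cO^{\times p})=H^2(X,\mu_p)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $H\subset V$ be a K3 crystal. Let $b\in H\smallsetminus pH$ satisfy $\varphi(b)=b$ and $Q(b)\in p^2W$. Then $H'=H(b)$ is a K3 crystal, and $H\rightsquigarrow H'\rightsquigarrow H$.
\end{lemma}

\begin{proof}
We have $\varphi H'=(\varphi H)(b)$. So $H'\cap\varphi H'$ contains $(H_b\cap\varphi H)+Wb/p$, which has colength at most one in $H'$. If $\varphi H'=H'$, then $H$ and $\varphi H$ are both neighbors of $H'$, contrary to Lemma~\ref{lem:kneser}(c). Hence $H'$ is a K3 crystal and $H_b\ne\varphi(H_b)$. Clearly $H\rightsquigarrow H'$.

Both $H_b$ and $\varphi(H_b)$ have colength one in $(H+\varphi H)_b$, so this module is their sum. Choose $y\in H$ with $\la y,b\ra=1$. Then $\la\varphi(y)-y,b\ra=0$, so $\varphi(y)-y=h_1+\varphi(h_2)$ with $h_1,h_2\in H_b$. Put $x=p(y-h_2)\in H'$. Then
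\[ \varphi(x)-x=p(h_1+h_2)\in pH'. \]
Since $x/p\in H\smallsetminus H'$, the reduction of $x$ spans the line of $H$ in $H'/pH'$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $M\subset V^{\varphi=1}$ be a finitely generated $\Z_p$-module with $Q(M)\subset\Z_p$. Finitely many steps as in Lemma~\ref{lem:step} lead from any K3 crystal $H\subset V$ to one which contains $M$. Similarly, any two even unimodular lattices in $H_\ell(X)_\Q$ are joined by a chain of neighbors.
\end{lemma}

\begin{proof}
Suppose $m\in M\smallsetminus H$. Choose $j\ge1$ such that $b=p^jm$ lies in $H\smallsetminus pH$. Then $Q(b)\in p^2\Z_p$ and $M\cap H\subset H_b$. Also $b/p$ lies in $M\cap H(b)$ and not in $H$. So passing from $H$ to $H(b)$ decreases the length of $M/(M\cap H)$. The same argument works at $\ell$, with $M$ equal to the second lattice.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $H,H'\subset V$ be K3 crystals with $H_{<1}=H'_{<1}$. Then there is a chain $H\rightsquigarrow\dots\rightsquigarrow H'$.
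\end{proposition}

\begin{proof}
In finite height, apply Lemma~\ref{lem:absorb} to $M=(H')^{\varphi=1}$. Each $b$ is orthogonal to $H_{<1}\oplus H_{>1}=H'_{<1}\oplus H'_{>1}$, so every crystal in the chain contains this module. The last one contains $H'$, and so equals it.

Now let $X$ be supersingular. The quadratic space $V^{\varphi=1}$ over $\Q_p$ is the sum of nine hyperbolic planes and a space of dimension four. The latter is either isotropic or the norm form of the quaternion division algebra. So it contains either a hyperbolic plane or the norm form of the unramified quadratic extension. Hence $V^{\varphi=1}$ contains an even unimodular $\Z_p$-module $M$ of rank $20$. The steps of Lemma~\ref{lem:step} are reversible, so by Lemma~\ref{lem:absorb} we may assume that both $H$ and $H'$ contain $M$.

Splitting off $M\otimes W$, we are reduced to rank two. An even unimodular $W$-lattice of rank two has a hyperbolic basis $e,e'$, and the even unimodular lattices in its plane are the $L_j=p^jWe\oplus p^{-j}We'$. Two of them are neighbors when their indices differ by one. Number them so that $\varphi L_0=L_1$. As $\varphi$ preserves the neighbor relation, either $\varphi L_j=L_{j+1}$ for all $j$, or $\varphi L_j=L_{1-j}$ for all $j$. The first is impossible, because $\varphi$ has bounded orbits on $V=V^{\varphi=1}\otimes K$. So $L_0$ and $L_1$ are the only K3 crystals.

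Their intersection $pWe\oplus We'$ is equal to its image under $\varphi$, and is therefore spanned by $\varphi$-invariant vectors. One of these reduces to a nonzero multiple of $e'$ in $L_0/pL_0$. Thus $L_0\rightsquigarrow L_1$, and by symmetry $L_1\rightsquigarrow L_0$.
\end{proof}

\section{Twisted Chern characters and action on cohomology}\label{sec:chern}

The integrality of the cohomological action of a twisted equivalence is stated in \cite[\S3]{BY}, with the details omitted when $p\le3$. We prove the part that we need directly. Following Yoshioka \cite{Yo}, we untwist on a Severi--Brauer variety.

Let $Y$ be a K3 surface or a product of two. Let $G$ be an $\alpha$-twisted vector bundle of rank $n>0$ on $Y$. For an $\alpha$-twisted perfect complex $\cF$, put
\[ \ch(G)=\ch(G^{\otimes n}\otimes\det G^{-1})^{1/n},\qquad \ch(\cF)=\ch(\cF\otimes G^\vee)/\ch(G)^\vee . \]
This is the twisted Chern character of \cite[\S3]{BY} for which $\ch_1(G)=0$; we say that it is \emph{normalized by $G$}. Another normalization multiplies it by the exponential of a rational divisor class. For a kernel on $X\times X'$, this does not change the action on $T(X')$, which is given by the K\"unneth component $\ch_2^{2,2}$. We put $v(\cF)=\ch(\cF)\sqrt{\operatorname{td}(Y)}$.

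Let $w(G)\in H^2(Y,\mu_n)$ be the class of the $\mathrm{PGL}_n$-torsor of $G$. Its sign is chosen so that $w(G)=c_1(G)$ modulo $n$ when $G$ is untwisted. The groups $H^i_q(Y)$ are torsion free, so $\bar w(G)$ lifts to $H^2_q(Y)$.

\begin{lemma}\label{lem:integral}
Let $b\in H^2_q(Y)$ lift $\bar w(G)$, and write $e^{b/n}\ch(\cF)=r+\gamma_1+\gamma_2+\cdots$ with $\gamma_i$ of degree $2i$. Then $\gamma_1$ and $\gamma_1^2/2-\gamma_2$ lie in $H^*_q(Y)$. If $Y=X\times X'$, then $\gamma_2^{2,2}\in H_q(X)\otimes H_q(X')$.
\end{lemma}

\begin{proof}
Let $\rho:P\to Y$ be the variety of lines in $G$, with its tautological twisted line bundle $\cO(-1)\subset\rho^*G$. The bundle $\rho^*G(1)$ is untwisted, and its first Chern class is congruent to $\rho^*b$ modulo $n$. So we can write $c_1(\rho^*G(1))=\rho^*b+n\zeta$ with $\zeta\in H^2_q(P)$. The class $\zeta$ restricts to the hyperplane class on each fiber. From the definitions,
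\[ \rho^*\bigl(e^{b/n}\ch(\cF)\bigr)=e^{-\zeta}\ch(\rho^*\cF(1)). \]
Let $c_1,c_2$ be the Chern classes of the untwisted complex $\rho^*\cF(1)$. Then
\[ \rho^*\gamma_1=c_1-r\zeta,\qquad \rho^*(\gamma_1^2/2-\gamma_2)=c_2-(r-1)c_1\zeta+\tbinom r2\zeta^2 , \]
and both classes are integral. If $\rho^*\gamma$ is integral, then $\int_Y\gamma y=\int_P\rho^*(\gamma y)\zeta^{n-1}$ lies in $R_q$ for all $y\in H^*_q(Y)$. So $\gamma$ is integral by Poincar\'e duality. Finally, if $\gamma_1=a+a'$ on $X\times X'$, then $(\gamma_1^2/2)^{2,2}=a\otimes a'$ is integral.
\end{proof}

\begin{corollary}\label{cor:onlyif}
Every derived isogeny $f$ has $\nu(f)=0$.
\end{corollary}

\begin{proof}
We may assume that $X$ has finite height and that $f$ is primitive derived, with kernel $\cF$ on $X\times X'$. Choose a vector bundle $G$ with the same twist as $\cF$. In finite height the maps $H_p(X)^{\varphi=1}=H^2(X,\Z_p(1))\to H^2(X,\mu_{p^m})$ are surjective (see \cite[II.5, II.7.2]{Il} or \cite[\S2]{BY}). So in Lemma~\ref{lem:integral} we may take both components of $b$ to be $\varphi$-invariant. The components of $\ch_1(\cF)$ are algebraic, so they are $\varphi$-invariant too.

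All these classes are orthogonal to $H_p(X')_{<1}$. On this module $f$ therefore agrees with $\gamma_2^{2,2}$, and so $f(H_p(X')_{<1})\subset H_p(X)_{<1}$. The same argument applies to $f^{-1}$, which is the transpose of $f$.
\end{proof}

\section{Existence Theorems}\label{sec:existence}

\subsection{Construction of neighbor isogenies}
The next result is a version of \cite[Prop.~6.2]{BY} for prime rank. The arguments about moduli spaces are due to Mukai \cite{Mu} and Yoshioka \cite{Yo}; see also \cite{LO,BL}. We go through them because we need $p=2,3$, and ranks divisible by $p$.

\begin{proposition}\label{prop:neighbor}
Let $q$ be a prime, and let $w\in H^2(X,\mu_q)$ be nonzero with $Q(\bar w)=0$. There are a K3 surface $X'$ and a primitive derived isogeny $f$ with the following properties. The lattice $f(H_q(X'))$ is the neighbor of $H_q(X)$ whose line is spanned by $\bar w$, and $f(H_{q'}(X'))=H_{q'}(X)$ for all primes $q'\ne q$.
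\end{proposition}

\begin{proof}
We work with twisted sheaves on the $\mu_q$-gerbe on which every twisted vector bundle $G$ of rank $q$ and trivial determinant has $w(G)=w$. Let $\alpha$ be its Brauer class. Say that a torsion-free twisted sheaf $G$ has \emph{type $w$} if it has rank $q$ and trivial determinant, and $\chi(G,G)=0$. Normalizing by $G^{\vee\vee}$, we then have $v(G)=(q,0,0)$. Let $b\in H_q(X)$ lift $\bar w$.

\emph{Step 1: the moduli space when $\alpha\ne0$.} The rank of every twisted sheaf is divisible by $q$. So sheaves of type $w$ are generically simple, and they have a projective moduli space $M$ by Hoffmann and Stuhler \cite[Thm~2.4]{HS}. We show that $M\neq\emptyset$.

By \cite[Thm~1.1]{Br}, the pair $(X,w)$ has a projective lifting $\cX$ over a discrete valuation ring of characteristic $0$. The lift of $w$ is nonzero on the geometric generic fiber. Otherwise $\alpha$ would vanish, since the Brauer group of a regular integral scheme injects into that of its function field. By the Lefschetz principle we may treat this fiber as a complex K3 surface. Choose an integral Betti class $a$ lifting $w$, and an integer $s$ with $0\le a^2-2qs<2q$. The Mukai vector $(q,a,s)$ is primitive, of positive rank, and of square at least $-2$. Every such vector is realized by a stable twisted sheaf for a general polarization \cite[Thm~3.16]{Yo}.

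After a finite base change, extend this sheaf to a reflexive twisted sheaf on $\cX$. Its closed fiber $G$ is torsion free, of rank $q$, with trivial determinant. We have $v(G)=(q,0,t)$ with $-qt\in\{0,\dots,q-1\}$. Now
\[ e^{b/q}\ch(G)=(q,\,b,\,t-q+Q(b)/q), \]
and $Q(b)\in qR_q$. Lemma~\ref{lem:integral} gives $t\in R_q$. Hence $t=0$, and $G$ has type $w$.

\emph{Step 2: the moduli space when $\alpha=0$.} Here $w$ is the class of a line bundle $L\notin q\NS(X)$ with $L^2=2qs$ for some $s\in\Z$. Sheaves of type $w$ correspond to torsion-free sheaves with Mukai vector $(q,L,s)$. Choose an ample class $h$ which is not orthogonal to any $\delta\in\NS(X)$ with $-2q^4\le\delta^2<0$. These walls are locally finite. After replacing $L$ by $L+qmh$ for large $m$, we may therefore take $h=L$.

We claim that $\mu$-semistable sheaves of type $w$ are $\mu$-stable. Let $v_i=(r_i,L_i,s_i)$ be the Mukai vectors of the $\mu$-stable factors, so that $v_i^2\ge-2$. The classes $\delta_i=qL_i-r_iL$ are orthogonal to $h$, and
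\[ \sum_i\frac{\delta_i^2}{q^2r_i}=\sum_i\frac{v_i^2}{r_i}\ge-2q . \]
By the Hodge index theorem and the choice of $h$, each $\delta_i$ vanishes. As $L\notin q\NS(X)$, this forces $r_i=q$.

Thus the moduli space $M$ of $\mu$-stable sheaves of type $w$ is projective. To see that it is nonempty, lift $(X,L)$ to characteristic $0$ \cite{De}. The geometric generic fiber carries a $\mu$-semistable sheaf with Mukai vector $(q,L,s)$ \cite[\S5]{Mu}. By Langton's theorem it has a $\mu$-semistable specialization.

\emph{Step 3: the equivalence.} In both cases, if $G$ is a point of $M$, then $G$ and $G^{\vee\vee}$ are simple. Since
\[ 2\ge\chi(G^{\vee\vee},G^{\vee\vee})=2q\cdot\operatorname{length}(G^{\vee\vee}/G), \]
the sheaf $G$ is locally free. The spaces $\Ext^i(G,G)$ have dimensions $1,2,1$, and all Ext groups between distinct points of $M$ vanish. The trace $\Ext^2(G,G)\to H^2(X,\cO)$ is dual to $k\to\End(G)$, and so is an isomorphism. It takes obstructions for $G$ to obstructions for $\det G$, which vanish. So $M$ is a smooth surface.

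Let $X'$ be a connected component of $M$. The universal twisted bundle $\cE$ on $X\times X'$ defines a functor $\Psi_\cE:D^b(X',\alpha')\to D^b(X,\alpha)$. The ring map $\Ext^*(k(y),k(y))\to\Ext^*(\cE_y,\cE_y)$ is bijective in degrees $0$ and $1$. It is then bijective in degree $2$, since by Serre duality the product on $\Ext^1(\cE_y,\cE_y)$ is nonzero. Points form a spanning class, so $\Psi_\cE$ is fully faithful \cite[Thm~2.3]{Bri}. The target is indecomposable and its Serre functor is a shift, so $\Psi_\cE$ is an equivalence.

The induced equivalence on the self-products preserves $\cO_\Delta$ and $\omega_\Delta$. Thus $\omega_{X'}$ is trivial, and $H^1(X',\cO)$ injects into $\Ext^1_{X\times X}(\cO_\Delta,\cO_\Delta)$. This group vanishes because $H^1(X,\cO)=H^0(X,T_X)=0$. Hence $X'$ is a K3 surface.

\emph{Step 4: the lattice.} Normalize Chern characters by $\cE$ and its restrictions, and let $\Psi$ be the isometry of rational Mukai lattices given by $v(\cE)$. Then $\Psi(0,0,1)=v(\cE_y)=(q,0,0)$. The vector $\Psi^{-1}(0,0,1)=v(\cE_x^\vee)$ is isotropic, so it too equals $(q,0,0)$. Hence $\Psi$ preserves $H^0\oplus H^4$. It restricts on $H^2$ to a primitive derived isogeny $f=\ch_2(\cE)^{2,2}$.

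At a prime $q'\neq q$, Lemma~\ref{lem:integral} applies with the lift $0$. It shows that $f(H_{q'}(X'))\subset H_{q'}(X)$, and equality follows from unimodularity. At $q$, let $b'\in H_q(X')$ lift $\bar w(\cE_x)$. The lemma, applied with the lift $b+b'$, gives
\begin{equation}\label{eq:cong}
f(z)\equiv-\la b',z\ra\,b/q \pmod{H_q(X)}\qquad\text{for } z\in H_q(X').
\end{equation}

Suppose that $b'$ is divisible by $q$, so that $w(\cE_x)=0$. Then $X'$ carries an $\alpha'$-twisted line bundle with Chern character $1$. Its tensor product with the ideal of a point has Mukai vector $(1,0,0)$. The image of this sheaf under $\Psi_\cE$ has Chern character $(0,0,1/q)$, contrary to Lemma~\ref{lem:integral}. So $b'$ is not divisible by $q$. Now \eqref{eq:cong} gives $f(H_q(X'))+H_q(X)=H_q(X)+R_q\,b/q$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
Let $n=\nu(H)$. By \eqref{eq:frob}, after replacing $X$ by $X^{(p^n)}$ and $H$ by its preimage under $\Fr^n$, we may assume that $\nu(H)=0$. By Lemma~\ref{lem:absorb} and Proposition~\ref{prop:chain}, there is a finite chain of admissible lattices from $H(X)$ to $H$. Each step replaces one component by a neighbor, and the steps at $p$ are of the form $\rightsquigarrow$.

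Suppose that one lattice in the chain is $g(H(X_1))$ with $g$ derived. Transport the next step to $H(X_1)$ by $g^{-1}$. Its line is isotropic by Lemma~\ref{lem:kneser}(a). It is spanned by $\bar w$ for some $w\in H^2(X_1,\mu_q)$; for $q=p$ this is Lemma~\ref{lem:log}. Proposition~\ref{prop:neighbor} and Lemma~\ref{lem:kneser}(b) show that the next lattice is also realized by a derived isogeny. This proves (a) and the ``if'' part of (b). The ``only if'' part is Corollary~\ref{cor:onlyif}. \qed

\section{Lifting isogenies to characteristic 0}\label{sec:lifting}

In this section $k=\bar\F_p$, and we fix an isomorphism $\bar K\cong\C$.

\subsection{Liftings}
Call a polarization $\xi$ on $X$ \emph{unobstructed} if it is primitive and its class in $H^1(X,\Omega^1)$ is nonzero. The deformation ring of $(X,\xi)$ is then $W[[t_1,\dots,t_{19}]]$ \cite{De,O1}. A \emph{lifting} is a deformation $\cX$ of $(X,\xi)$ over the ring of integers of a finite extension $F\subset\bar K$ of $K$. We enlarge $F$ when necessary. Put $H_B(\cX)=H^2(\cX(\C),\Q)$. Smooth base change and the Berthelot--Ogus isomorphism \cite{BO2} give identifications
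\[ H_B(\cX)\otimes\Q_\ell=H_\ell(X)_\Q,\qquad H_B(\cX)\otimes\C=H_p(X)\otimes_W\bar K . \]
The second puts a Hodge filtration on $H_p(X)\otimes\bar K$.

An isogeny $f$ \emph{lifts} to a pair of liftings if it is the specialization of a correspondence between their geometric generic fibers. Let $f_B$ be the Betti realization of such a correspondence. It recovers the components $f_q$ through the identifications above. It also satisfies $D_\cris(f_B\otimes\Q_p)=f_p$, since the crystalline comparison isomorphism respects cycle classes \cite[\S11]{IIK}. By the theorem of Buskin \cite{Bu} (see also \cite{Hu}), every Hodge isometry $H_B(\cX')\to H_B(\cX)$ is algebraic, and so specializes to an isogeny.

\begin{lemma}\label{lem:pol}
Every K3 surface $X$ has an unobstructed polarization. If $X$ is supersingular and $\xi$ is unobstructed, then $\NS(X)_\Q$ is spanned by line bundles each of which extends to some lifting of $(X,\xi)$.
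\end{lemma}

\begin{proof}
In finite height, the line $\Fil^2H^2_\dR(X)$ comes from the slope $>1$ part. So every primitive polarization is unobstructed. In the supersingular case, $\NS(X)\otimes W$ has colength at most $10$ in $H_p(X)$, so $\NS(X)$ spans a subspace of $H^1(X,\Omega^1)$ of dimension at least two. Every class modulo $p$ contains an ample class, which gives the first claim. For the second, choose $x_0\in \NS(X)$ independent of $\xi$ in $H^1(X,\Omega^1)$. For any $x\equiv x_0$ modulo $p$, the deformation space of $(X,\xi,x)$ is smooth over $W$. Such $x$ span $\NS(X)_\Q$.
\end{proof}

The following is proved in the appendix.

\begin{proposition}\label{prop:match}
Let $\xi,\xi'$ be unobstructed polarizations on $X,X'$. Let $f_p:H_p(X')\to H_p(X)$ be an isomorphism of K3 crystals with $f_p(\xi')=\xi$. For every lifting $\cX$ of $(X,\xi)$, there are a lifting $\cX'$ of $(X',\xi')$ and a Galois-equivariant isometry
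\[ \theta:H^2_\et(\cX'_{\bar K},\Z_p)\xrightarrow{\sim}H^2_\et(\cX_{\bar K},\Z_p) \]
with $D_\cris(\theta)=f_p$. In particular, $f_p$ respects the Hodge filtrations of $\cX'$ and $\cX$.
\end{proposition}

\subsection{The Kuga--Satake construction}
Let $P_q(X)\subset H_q(X)_\Q$ and $P_B(\cX)\subset H_B(\cX)$ be the orthogonal complements of $\xi$. The integral Kuga--Satake morphism is defined on the smooth locus of the moduli space of polarized K3 surfaces. See \cite[\S5]{MP} for odd $p$, and \cite[App.~A]{KM} and \cite[\S\S4--6]{IIK} for all $p$. We use only the following rational consequences.

If $\xi$ is unobstructed, there is an abelian scheme $\cA$ over the deformation ring of $(X,\xi)$, with closed fiber $A$, and there are linear maps $\iota_q:P_q(X)\to\End(H^1_q(A)_\Q)$ such that:
\begin{enumerate}
\item[(K1)] For every lifting $\cX$, the $\iota_q$ are the realizations of an injective morphism of Hodge structures $\iota_B:P_B(\cX)\to\End(H^1(\cA_\cX(\C),\Q))$. Here $\cA_\cX$ is the corresponding fiber of $\cA$.
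\item[(K2)] The map $\iota_B$ makes $H^1(\cA_\cX(\C),\Q)$ a free module over the Clifford algebra of $(P_B(\cX),-Q)$, of a rank which depends only on $p$ and $\xi^2$. Its Hodge filtration is the kernel of $\iota_B(\omega)$, where $\omega$ spans $H^{2,0}$.
\item[(K3)] If $X$ is supersingular, so is $A$.
\end{enumerate}
The maps $\iota_q$ are independent of the lifting because the $\ell$-adic and de Rham realizations of $\iota_B$ are horizontal over the deformation space. Property (K3) holds because Frobenius acts on $H^1_\ell(A)_\Q$ by an element of $\GSpin(P_\ell(X))$ which lifts its action on $P_\ell(X)$; when $X$ is supersingular, a power of this element is a scalar.

Let $\xi,\xi'$ be unobstructed, and let $f$ be an isogeny with $f(\xi')=\xi$. We say that $f$ is \emph{abelian} if there is a quasi-isogeny $\psi:A\to A'$ such that
\begin{equation}\label{eq:abelian}
\psi^*\circ\iota'_q(x)=\iota_q(f(x))\circ\psi^*\qquad\text{for all $q$ and all } x\in P_q(X').
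\end{equation}
The next lemma follows the method of \cite{Y1} and \cite[\S7]{BY}.

\begin{lemma}\label{lem:ks}
Let $f$ be as above.
\begin{enumerate}
\item[(a)] If $f$ lifts to some pair of liftings, then it is abelian.
\item[(b)] If $f$ is abelian, then it lifts to every pair of liftings whose Hodge filtrations are respected by $f_p$.
\item[(c)] If $X$ is supersingular, then $f$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The isometry $f_B$ identifies the two Clifford algebras. By (K2) the two modules are isomorphic, and any isomorphism between them respects the Hodge filtrations. It therefore comes from a quasi-isogeny, whose specialization satisfies \eqref{eq:abelian}.

(b) By (K2) and \eqref{eq:abelian}, the crystalline realization of $\psi$ respects the Hodge filtrations. So $\psi$ lifts, by \cite[Thm~3.15]{BO2}. Conjugation by its Betti realization maps the image of $\iota'_B$ onto that of $\iota_B$, since this holds after tensoring with $\Q_\ell$. We obtain a Hodge isometry $P_B(\cX')\to P_B(\cX)$ whose realizations are the $f_q$. Extend it by $\xi'\mapsto\xi$ and apply Buskin's theorem.

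(c) Let $N\subset\NS(X)_\Q$ and $N'\subset\NS(X')_\Q$ be the orthogonal complements of the polarizations. They span $P_q(X)$ and $P_q(X')$ for every $q$. By Lemma~\ref{lem:pol} and (K1), for $x\in N$ the $\iota_q(x)$ are the realizations of one element of $\End(A)_\Q$. The same holds for $N'$. So \eqref{eq:abelian} is a system of $\Q$-linear equations for $\psi\in\Hom(A,A')_\Q$. By (K3),
\[ \Hom(A,A')\otimes\Q_\ell=\Hom(H^1_\ell(A')_\Q,H^1_\ell(A)_\Q). \]
By (K2) the system therefore has an invertible solution over $\Q_\ell$. Invertibility is a Zariski open condition, so it has one over $\Q$.
\end{proof}

\subsection{CM liftings}
Let $X$ have finite height, and let $t>0$ be the rank of $T(X)$. Let $\cD(X)$ be the $\Q$-algebra of endomorphisms of $T(X)$ induced by cycles, with its adjoint involution $*$. Let $\pi$ be the Frobenius of a model of $X$ over a sufficiently large finite field. It acts semisimply, by the Kuga--Satake construction. We have
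\begin{equation}\label{eq:tate}
\cD(X)\otimes\Q_\ell=\End_\pi(T_\ell(X)),\qquad \cD(X)\otimes\Q_p=\End_{\pi,\varphi}(T_p(X)).
\end{equation}
Indeed, surjectivity is the Tate conjecture for $X\times X$ \cite[Thm~1.5]{IIK}. Injectivity follows because the trace form is nondegenerate on the right-hand sides, while on $\cD(X)$ it is rational and independent of the realization.

Let $U(X)$ be the algebraic group over $\Q$ defined by $ee^*=1$ in $\cD(X)$. We regard its rational points as isogenies which act trivially on $\NS(X)$. No eigenvalue of the normalized Frobenius on $T_\ell(X)$ is a root of unity. So over $\bar\Q_\ell$ the group $U(X)$ is a product of general linear groups, and $T_\ell(X)$ is the sum of their standard representations and the duals. Let $S\subset U(X)$ be a maximal torus. Then $-1\in S(\Q)$, and $S$ has $t$ distinct weights. Hence $S(\Q)$ spans a commutative algebra $E\subset\cD(X)$ of dimension $t$, which is its own centralizer.

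\begin{lemma}\label{lem:cm}
Let $\xi$ be unobstructed. There is a lifting $\cX$ of $(X,\xi)$ to which all elements of $S(\Q)$ lift. For any such lifting, $H_B(\cX)=\NS(X)_\Q\oplus T_B$, where $T_B$ is the transcendental part. The algebra $E$ is a CM field, $*$ is its complex conjugation, and $\dim_ET_B=1$.
\end{lemma}

\begin{proof}
We use the following result \cite[\S1.3 and Thm~1.7]{IIK}. There is a reductive group $I$ over $\Q$ such that $I_{\Q_\ell}$ is the centralizer of Frobenius in $\GSpin(P_\ell(X))$. For each maximal torus $\tilde S\subset I$, there is a lifting of $(X,\xi)$ on which $\tilde S(\Q)$ acts by Hodge isometries of $P_B$, compatibly with its action on $P_\ell(X)$.

Let $N=\xi^\perp\subset\NS(X)_\Q$. The action on $P_\ell(X)$ gives a surjection $I_{\Q_\ell}\to(\SO(N)\times U(X))_{\Q_\ell}$ with central kernel $\mathbf G_m$. By Buskin's theorem, it takes each rational point of a maximal torus of $I$ to a rational point. Such points are Zariski dense, so the surjection is defined over $\Q$. Choose a maximal torus $S_1\subset\SO(N)$, and let $\tilde S$ be the preimage of $S_1\times S$. The image of $\tilde S(\Q)$ is Zariski dense in $S_1\times S$, so its $\Q$-span contains $S(\Q)$. The lifting attached to $\tilde S$ therefore has the required property.

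For any such lifting, let $T_B$ be the $(-1)$-eigenspace of the lift of $-1\in S(\Q)$. It is a Hodge substructure of dimension $t$. It contains no nonzero divisor class, since such a class would specialize into $\NS(X)_\Q\cap T(X)=0$. So $T_B$ is the transcendental part, and its complement specializes isomorphically to $\NS(X)_\Q$. The Hodge structure $T_B$ is irreducible, and $E$ acts on it faithfully. The remaining claims follow from Zarhin's description of its endomorphism algebra \cite{Za}.
\end{proof}

\subsection{Lifting integral isogenies}

\begin{theorem}\label{thm:lift}
Let $\xi,\xi'$ be unobstructed polarizations on $X,X'$, and let $f$ be an integral isogeny with $f(\xi')=\xi$. Then $f$ lifts to a pair of liftings in such a way that $f_B$ maps $H^2(\cX'(\C),\Z)$ onto $H^2(\cX(\C),\Z)$.
\end{theorem}

\begin{proof}
If $X$ is supersingular, let $\cX$ be any lifting. Otherwise choose a maximal torus $S\subset U(X)$ and take $\cX$ as in Lemma~\ref{lem:cm}. Let $\cX'$ and $\theta$ be given by Proposition~\ref{prop:match}. It suffices to show that $f$ lifts to $(\cX',\cX)$. Indeed, $f_B$ is then integral at each $\ell\ne p$ by hypothesis. It is integral at $p$ because $f_B\otimes\Q_p$ and $\theta$ have the same image under the faithful functor $D_\cris$.

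In the supersingular case $f$ lifts by Lemma~\ref{lem:ks}(b) and (c). Suppose then that $X$ has finite height. The group $S'=f^{-1}Sf$ is a maximal torus of $U(X')$. By Lemma~\ref{lem:cm}, the elements of $S'(\Q)$ lift to some lifting of $(X',\xi')$. So they are abelian, by Lemma~\ref{lem:ks}(a). They respect the Hodge filtration of $\cX'$, because $f_p$ carries it to that of $\cX$. So they lift to $\cX'$, by Lemma~\ref{lem:ks}(b).

Identify $f^{-1}Ef$ with $E$. By Lemma~\ref{lem:cm}, the transcendental parts $T_B$ and $T'_B$ are both lines over $E$. Their pairings have the form $\operatorname{Tr}_{E/\Q}(ax\bar y)$ and $\operatorname{Tr}_{E/\Q}(a'x\bar y)$, where $a,a'$ lie in the maximal totally real subfield $E_0$. We claim that $a/a'$ is a norm from $E$.

The maps $f_\ell$ are $E$-linear isometries $T'_B\otimes\Q_\ell\to T_B\otimes\Q_\ell$. The map $\theta$ gives one over $\Q_p$, as one checks by applying $D_\cris$. So $a/a'$ is a local norm at every finite place of $E_0$. Since $f_p$ respects the Hodge filtrations, $E$ acts on the two lines $H^{2,0}$ by the same embedding $\tau:E\to\C$. By the Hodge--Riemann relations, $a$ and $a'$ are both positive at the real place below $\tau$, and both negative at all other real places. The claim now follows from the Hasse norm theorem.

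Hence there is an $E$-linear isometry $T'_B\to T_B$. It preserves $\tau$-eigenspaces, so it is a Hodge isometry. Extend it by $f$ on $\NS(X')_\Q$. By Buskin's theorem it specializes to an isogeny $g$. Then $fg^{-1}$ is trivial on $\NS(X)$ and commutes with $E$. So it lies in $E$, and lifts to $\cX$. Therefore $f=(fg^{-1})g$ lifts.
\end{proof}

\section{Uniqueness Theorems}\label{sec:unique}

We return to an arbitrary algebraically closed field $k$ of characteristic $p$.

\subsection{Proof of Theorem~\ref{thm:torelli}}
One direction is clear. Let $f$ be integral and polarizable. It maps $\NS(X')$ isometrically onto $\NS(X)$. The ample cone is a chamber for the $(-2)$-classes, so $f$ identifies the ample cones.

First let $k=\bar\F_p$. Choose an unobstructed polarization $\xi$ on $X$. Then $\xi'=f^{-1}(\xi)$ is also unobstructed, since by Mazur's theorem a K3 crystal determines its Hodge filtration modulo $p$. Theorem~\ref{thm:lift} and the global Torelli theorem over $\C$ give an isomorphism of the polarized geometric generic fibers which induces $f_B$. By the theorem of Matsusaka and Mumford \cite[Thm~2]{MM}, it specializes to an isomorphism $X\to X'$. This isomorphism induces $f$.

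For general $k$, choose polarizations with $f(\xi')=\xi$. Write the cycle defining $f$ as a rational combination of Chern characters of vector bundles. Spread out the polarized surfaces and these bundles over $Z=\operatorname{Spec}R$, where $R\subset k$ is smooth over $\bar\F_p$. Then $f$ extends to a morphism of lisse $\Z_\ell$-sheaves for every $\ell\neq p$.

Let $\tilde R$ be a smooth $p$-adic lift of $R$, and choose a map $\tilde R\to W$ lifting $R\subset k$. The crystalline realization of the cycle is a horizontal element of $\mathcal H[1/p]$, for the finite projective $\tilde R$-module $\mathcal H$ of homomorphisms between the relative crystalline cohomologies. It becomes integral over $W$. Since $\tilde R/p\to k$ is injective, it lies in $\mathcal H$.

Thus $f_z$ is an integral isogeny preserving the polarizations at every closed point $z\in Z$. By the first case it is induced by an isomorphism $g_z$. The scheme of polarized isomorphisms between the two families is of finite type over $Z$. Let $J$ be an irreducible component of the reduced closure of the points $g_z$ which dominates $Z$. Its smooth locus $J^\circ$ contains some $g_z$. Over $J^\circ$, the difference between $f$ and the action of the universal isomorphism is horizontal in every realization, and it vanishes at one point. So it vanishes identically. Any $k$-point of $J^\circ$ over the given $k$-point of $Z$ is an isomorphism which induces $f$. \qed

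\subsection{Proof of Theorem~\ref{thm:factor}}
Let $f_1$ be an isogeny with $f_1(H(X_1))=f(H(X'))$. Then $f_1^{-1}f$ is integral. The group generated by $-1$ and the reflections in $(-2)$-curves of $X_1$ acts transitively on the chambers of the cone $x^2>0$. So Theorem~\ref{thm:torelli} gives
\[ f=\pm f_1\circ s\circ\gamma^* , \]
where $s$ is a product of such reflections and $\gamma:X_1\to X'$ is an isomorphism. This proves the last assertion.

The isogenies $\gamma^*$, $s$ and $-1$ are primitive derived. On transcendental parts they are induced by $\gamma$, the identity functor, and the shift. By Theorem~\ref{thm:existence} we may take $f_1=\Fr^n\circ g_1$ with $g_1$ derived, and with $n=0$ if $X$ is supersingular. This gives the factorization. In finite height, Corollary~\ref{cor:onlyif} and \eqref{eq:frob} show that any such factorization has $n=\nu(f)$, and that $n=0$ if $f$ is derived. \qed

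\section{Isogenies and Frobenius twists}\label{sec:twists}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:factor}, every K3 surface isogenous to $X$ is derived isogenous to some $X^{(p^n)}$. Moreover $X^{(p^m)}$ and $X^{(p^n)}$ are derived isogenous exactly when $m-n\in\nu(U(X)(\Q))$. We must show that this subgroup of $\Z$ is $r\Z$.

Let $V_{<1}=H_p(X)_{<1}[1/p]$. Since $H_p(X)_{<1}$ has colength one in its image under $\varphi$, we have $\nu(e)=-\operatorname{ord}_p\det(e\,|\,V_{<1})$. This formula extends $\nu$ continuously to $U(X)(\Q_p)$. The group $U(X)$ is connected, and it is a rational variety by the Cayley transform. So $U(X)(\Q)$ is dense in $U(X)(\Q_p)$, and the two groups have the same image under $\nu$.

The isocrystal $V_{<1}$ is simple of rank $h$. Its endomorphisms form a central division algebra $\Delta$ of degree $h$ over $\Q_p$, on which the determinant is the reduced norm. The Frobenius $\pi$ generates a subfield $F_\lambda\cong\Q_p(\lambda^N)$ of $\Delta$. In particular $r$ divides $h$. Let $\Delta'$ be the centralizer of $F_\lambda$. By \eqref{eq:tate}, $U(X)(\Q_p)$ maps onto $\Delta'^\times$: an element of $\Delta'^\times$ extends by its inverse adjoint on the slope $>1$ part and by the identity on the slope $1$ part. On $\Delta'$ we have $\operatorname{Nrd}_\Delta=N_{F_\lambda/\Q_p}\circ\operatorname{Nrd}_{\Delta'}$, and $\operatorname{Nrd}_{\Delta'}$ maps onto $F_\lambda^\times$. So the image of $\nu$ is $\operatorname{ord}_pN_{F_\lambda/\Q_p}(F_\lambda^\times)=r\Z$.
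\end{proof}

\begin{example}\label{ex}
Let $p\equiv3\pmod4$, and let $\beta_1,\beta_2$ be the roots of $y^2-y-p^2$. They are real and irrational, of absolute value less than $2p$. Over $\Q_p$ we may assume that $\beta_1$ is a unit and $\beta_2\in p^2\Z_p$. Consider the Weil polynomial
\[ (x^2-\beta_1x+p^2)(x^2-\beta_2x+p^2)=x^4-x^3+p^2x^2-p^2x+p^4 . \]
The first factor has a root $a\in\Z_p^\times$. The second has roots $pz^{\pm1}$, where $z^2-(\beta_2/p)z+1=0$. So $z$ generates the unramified quadratic extension of $\Q_p$. All Honda--Tate invariants vanish, so the polynomial belongs to an abelian surface over $\F_{p^2}$.

Its Kummer surface $X$ has height $2$, and $\lambda=apz$. If some $z^N$ lay in $\Q_p$, it would equal its conjugate $z^{-N}$, and $z$ would be a root of unity. This is impossible, since $z+z^{-1}=\beta_2/p$ has trace $1/p$ over $\Q$. So $r=2$. The surfaces $X$ and $X^{(p)}$ are isogenous over $\bar\F_p$, but no chain of twisted derived equivalences joins them.
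\end{example}

\appendix
\section{Breuil--Kisin modules of K3 surfaces}

\subsection{Prismatic cohomology}
Let $F/K$ be finite with uniformizer $\varpi$. Let $\fS=W[[u]]$, with the Frobenius lift $\phi(u)=u^p$. Let $d\in\fS$ be the Eisenstein polynomial of $\varpi$, scaled by a unit so that $d(0)=p$. Put $\fS_n=\fS/u^n$. Both $(\fS,d)$ and $(\fS_n,d)$ are bounded prisms, and $\fS_n/d=\cO_F/\varpi^n$.

We use the base change, Hodge--Tate, de Rham and crystalline comparison theorems of Bhatt and Scholze \cite[Thm~1.8]{BS}. The Hodge cohomology of a K3 surface is free and lies in even total degree. So over the local prisms used here, its prismatic cohomology groups are free and commute with base change.

For a projective K3 surface $\cX$ over $\cO_F$ with closed fiber $X$, let $\fM(\cX)$ be its second prismatic cohomology over $\fS$. Put $\fN=\phi^*\fM$, and let $\Phi:\fN\to\fM$ be the linearized Frobenius. Then $\fN/u=H_p(X)$ and $\fN/d=H^2_\dR(\cX)$. Kisin \cite[Thm~1.2.1]{Ki1} constructed a fully faithful tensor functor from lattices in crystalline representations to Breuil--Kisin modules. It takes $H^2_\et(\cX_{\bar K},\Z_p)$ to $\fM$, and under it $D_\cris$ corresponds to $(\fN/u)[1/p]$. These identifications respect cup products and cycle classes, and the Hodge filtration on $D_\cris$ is the one given by the Berthelot--Ogus isomorphism. See \cite[Thm~14.6]{BMS1}, \cite[Thm~1.2]{BMS2}, \cite[Ex.~1.9]{BS} and \cite[\S\S3, 11]{IIK}.

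The class of a point gives a generator $e$ of the fourth prismatic cohomology with $\Phi(1\otimes e)=d^2e$. A polarization $\xi$ gives $c\in\fM$ with $\Phi(1\otimes c)=dc$. We normalize them so that $1\otimes e$ and $1\otimes c$ reduce modulo $u$ to the crystalline cycle classes. Solutions of these equations, over $\fS$ or over $\fS_n$, are determined by their reductions modulo $u$. This is because $d$ is a nonzerodivisor and $\phi(u^j)=u^{pj}$.

Using $e$, the cup product becomes a perfect pairing on $\fM$ with $\la\Phi x,\Phi y\ra=d^2\la x,y\ra$. This pairing is even. Indeed, let $C$ be the completion of $\bar K$. After extending scalars to $W(C^\flat)$ the pairing becomes, up to a unit, the even pairing on \'etale cohomology, and $\fS/p\to C^\flat$ is injective. It follows that $\fN$ and $H_p(X)$ are even. By \cite{De} this applies to every K3 surface $X$.

Put $\fM^\sharp=d\,\Phi^{-1}(\fM)\subset\fN[1/d]$. It is even and unimodular, since $\Phi/d$ maps it isometrically onto $\fM$. We show that it is the neighbor of $\fN$ along the Hodge line.

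\begin{lemma}\label{lem:hodge}
There is $\omega\in\fN$ which lifts a generator of $\Fil^2H^2_\dR(\cX)$, such that $Q(\omega)\in d^2\fS$ and
\[ \fM^\sharp=\{x\in\fN:\la x,\omega\ra\in d\fS\}+\fS\,\omega/d . \]
The submodule $\fM^\sharp/u^n\subset(\fN/u^n)[1/d]$ and the line $\Fil^2\subset\fN/(u^n,d)$ determine each other. This line is isotropic for $Q$ and orthogonal to $1\otimes c$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the prismatic complex of sheaves of $\cX$, which lies in degrees $\le2$. Frobenius identifies $\phi^*\mathcal P$ with $L\eta_d\mathcal P$, and reduction modulo $d$ gives the de Rham comparison \cite[\S15]{BS}. There is a natural map $d^2\mathcal P\to L\eta_d\mathcal P$. Its composition with $L\eta_d\mathcal P\to\Omega^\bullet$ is the Hodge--Tate projection to $\Omega^2[-2]$, followed by the inclusion. The Hodge--Tate spectral sequence degenerates. Taking $H^2$, we find that $d\fM^\sharp=\Phi^{-1}(d^2\fM)$ lies in $\fN$ and maps onto $\Fil^2\subset\fN/d$.

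Choose $\omega\in d\fM^\sharp$ lifting a generator. Then $Q(\omega)\in d^2\fS$ and $\fM^\sharp+\fN=\fN+\fS\,\omega/d$. Dually, $\fM^\sharp\cap\fN=\{x\in\fN:\la x,\omega\ra\in d\fS\}$. This gives the formula. The last module contains $1\otimes c$, which gives the orthogonality.

As $\omega$ is part of a basis of $\fN$, the formula reduces modulo $u^n$. If $\omega+dy$ is another lift with $Q(\omega+dy)\in d^2\fS_n$, then $\la\omega,y\ra\in d\fS_n$, so the two lifts give the same module. Thus the line determines $\fM^\sharp/u^n$. Conversely, the line is the image of $d\fM^\sharp$.
\end{proof}

\subsection{Variation of the Hodge line}
Let $\xi$ be an unobstructed polarization on $X$, and choose coordinates $t_1,\dots,t_{19}$ on the deformation space. Let $\cY$ be the lifting with coordinates $a\in(\varpi\cO_F)^{19}$. Fix $n\ge1$. For a tangent vector $\tau\in k^{19}\subset H^1(X,T_X)$, let $\cY^\tau$ be the lifting with coordinates $a+\varpi^n[\tau]$.

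By base change, $\fM(\cY)/u^n=\fM(\cY^\tau)/u^n$. The Frobenius of $\fS_{n+1}$ factors through $\fS_n$. So $\fN(\cY)/u^{n+1}=\fN(\cY^\tau)/u^{n+1}$, and this identifies the two de Rham cohomologies modulo $\varpi^{n+1}$.

\begin{lemma}\label{lem:vary}
Let $\omega$ generate the Hodge line of $\cY$ modulo $\varpi^{n+1}$. Let $y\in H^2_\dR(X)$ be orthogonal to $\omega$ and to $\xi$. Then there is $\tau$ such that $\omega+\varpi^ny$ generates the Hodge line of $\cY^\tau$ modulo $\varpi^{n+1}$.
\end{lemma}

\begin{proof}
Fix any $\tau$. Let $B=\fS_{n+1}[\epsilon]/(u\epsilon,\epsilon^2)$, with $\phi(\epsilon)=0$. Then $(B,d)$ is a bounded prism, and $B/d=\cO_F/\varpi^{n+1}\oplus k\epsilon$. Let $Y$ be the deformation over $B/d$ with coordinates $a+\epsilon\tau$. The Frobenius of $B$ factors through $B/(u^n,\epsilon)=\fS_n$. So the base change and de Rham comparison theorems give
\[ H^2_\dR(Y)=\fM(\cY)/u^n\otimes_{\fS_n,\phi}B/d=H^2_\dR(\cY)/\varpi^{n+1}\oplus\epsilon H^2_\dR(X). \]

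Consider the two maps of prisms $B\to\fS_{n+1}$ given by $\epsilon\mapsto0$ and $\epsilon\mapsto u^n$. The first shows that the Hodge line of $Y$ has a generator $\omega+\epsilon y_\tau$. The second then shows that $\omega+\varpi^ny_\tau$ generates the Hodge line of $\cY^\tau$.

To compute $y_\tau$, base change to the crystalline prism $B/u=W[\epsilon]$. Then $Y$ becomes the first order deformation $\tau$. By the crystalline comparison for the divided power ideal $(p,\epsilon)$ \cite[Thm~5.2]{BS}, our decomposition becomes the crystalline trivialization of its de Rham cohomology, which is given by the Gauss--Manin connection. So the class of $y_\tau$ in $\Fil^1/\Fil^2=H^1(X,\Omega^1)$ is, up to sign, the contraction of $\tau$ with $\omega$ \cite[\S2]{De}. Contraction identifies the tangent space of the polarized deformation space with $\xi^\perp\subset H^1(X,\Omega^1)$. We may therefore choose $\tau$ with $y_\tau\equiv y$ modulo $\Fil^2$.
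\end{proof}

\subsection{Proof of Proposition~\ref{prop:match}}
We construct liftings $\cY_n$ of $(X',\xi')$ over $\cO_F$, together with isometries
\[ \theta_n:\fM(\cY_n)/u^n\to\fM(\cX)/u^n \]
which commute with $\Phi$, such that $\cY_{n+1}\equiv\cY_n$ modulo $\varpi^n$ and $\theta_{n+1}\equiv\theta_n$ modulo $u^n$. Let $\cY_1$ be any lifting, and define $\theta_1$ by $\phi^*\theta_1=f_p$.

Suppose that $\cY_n$ and $\theta_n$ are given. By the uniqueness noted above, $\theta_n$ takes the class $c'$ of $\xi'$ to the class $c$ of $\xi$. Pulling back along $\phi:\fS_n\to\fS_{n+1}$ gives an isometry
\[ \vartheta:\fN(\cY_n)/u^{n+1}\to\fN(\cX)/u^{n+1} \]
which takes $1\otimes c'$ to $1\otimes c$. Since $\theta_n$ commutes with $\Phi$, the reduction of $\vartheta$ modulo $u^n$ respects the modules $\fM^\sharp$. By Lemma~\ref{lem:hodge}, it respects the Hodge lines modulo $\varpi^n$.

Let $\omega$ generate the Hodge line of $\cY_n$ modulo $\varpi^{n+1}$. The preimage under $\vartheta$ of the Hodge line of $\cX$ then has a generator $\omega+\varpi^ny$ with $y\in H^2_\dR(X')$. Both lines are isotropic for $Q$ and orthogonal to $1\otimes c'$. So $y$ is orthogonal to $\omega$ and to $\xi'$. Take $\cY_{n+1}=\cY_n^\tau$ as in Lemma~\ref{lem:vary}. This changes neither $\fM/u^n$ nor $\fN/u^{n+1}$, and $\vartheta$ now respects the Hodge lines modulo $\varpi^{n+1}$.

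By Lemma~\ref{lem:hodge}, $\vartheta$ respects the modules $\fM^\sharp/u^{n+1}$. So $\theta_{n+1}=\Phi\vartheta\Phi^{-1}$ is an isometry $\fM(\cY_{n+1})/u^{n+1}\to\fM(\cX)/u^{n+1}$. It reduces to $\theta_n$. Hence $\phi^*\theta_{n+1}=\vartheta$, which says that $\theta_{n+1}$ commutes with $\Phi$. This completes the induction.

The coordinates of the $\cY_n$ converge to those of a lifting $\cX'$. The $\theta_n$ converge to an isometry of Breuil--Kisin modules $\fM(\cX')\to\fM(\cX)$ which induces $f_p$. By the full faithfulness of Kisin's functor, it comes from the required $\theta$. \qed

\end{document}
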